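\documentclass[a4paper]{article}

\usepackage{times}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[T1]{fontenc}

\newcommand{\MP}{\underline{MP}}
\newcommand{\NPcoNP}{\mathsf{NP}\cap\mathsf{coNP}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Interval mean-payoff games as ordinary mean-payoff games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an interval mean-payoff game Eve wants the long-run average weight of the play to lie in a given union of $r$ intervals. Hunter and Raskin used a recursive algorithm to decide these games in time $O(|V|^{2r}\cdot|E|\cdot W)$ and space $O(r\cdot|V|\cdot\log(|E|\cdot W))$. We give a simpler proof, based on the fact that the game has the same winner as one ordinary mean-payoff game played on at most $2r$ copies of the graph. This fact also proves their conjecture that the problem is in $\NPcoNP$.
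\end{abstract}

\section{Introduction}

Mean-payoff games~\cite{em79,zp96} are played by Eve and Adam on a finite weighted graph. The \emph{threshold problem} asks whether Eve can keep the long-run average weight at or above a given number. Hunter and Raskin~\cite{hr14} replaced the threshold by a finite union of intervals, and studied the resulting games for four payoff functions. The subject of this paper is their main algorithmic theorem, the upper bound for mean-payoff~\cite[Theorem~2]{hr14}. We do not revisit the other payoff functions or the memory bounds.

Their proof is an induction on the number of interval endpoints. Each stage contains a second induction, over a shrinking sequence of subgames, and builds a strategy out of the infinite-memory strategy supplied by the previous stage. We replace this by one reduction. A positional strategy in an ordinary mean-payoff game, together with one rule that looks at the current average, wins the interval game. The correctness proof uses no subgames and no induction, and it covers both players and all kinds of endpoints at once.

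\begin{table}[h]
\begin{center}
\small
\begin{tabular}{|l|c|c|}
\hline
 & Hunter and Raskin & This paper\\
\hline\hline
Time & \multicolumn{2}{c|}{$O(|V|^{2r}\cdot|E|\cdot W)$}\\
\hline
Space & \multicolumn{2}{c|}{$O(r\cdot|V|\cdot\log(|E|\cdot W))$}\\
\hline
Single interval & \multicolumn{2}{c|}{$\NPcoNP$}\\
\hline
Multiple intervals, binary & $\mathsf{PSPACE}$ & $\NPcoNP$\\
\hline
Multiple intervals, unary & \multicolumn{2}{c|}{As hard as parity games}\\
\hline
\end{tabular}
\caption{Deciding the winner of an interval mean-payoff game}\label{tab:summary}
\end{center}
\end{table}

We prove every entry in the last column of Table~\ref{tab:summary}, including the shared ones.
\begin{itemize}
\item Interval mean-payoff games are polynomially equivalent to the threshold problem (Theorem~\ref{thm:equiv}). This contains the single interval result~\cite[Theorem~4]{hr14} and proves~\cite[Conjecture~1]{hr14}, of which we know no earlier proof. Recent preprints announce quasi-polynomial~\cite{oai26} and polynomial~\cite{sp26} algorithms for the threshold problem. Such bounds carry over to interval games, but nothing below depends on them.
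\item For each fixed $r$, the time and space bounds follow from a single run of the standard threshold algorithm. A pigeonhole argument makes the constants independent of $r$ (Theorem~\ref{thm:main}).
\item The lower bound~\cite[Theorem~3]{hr14} needs only one loop per vertex (Theorem~\ref{thm:lower}).
\end{itemize}

Several ingredients are borrowed. Switching strategies according to the current average, and bounding the loss between switches, is the idea behind~\cite[Lemma~2]{hr14}. Geometrically growing weights come from the reduction of parity games to mean-payoff games~\cite{jur98}. Chatterjee and Doyen~\cite{cd12} combine such weights with the original ones in energy parity games, and Anand et al.~\cite{anrss25} use gadgets to reduce fair mean-payoff games to ordinary ones. The counters in the proof of Theorem~\ref{thm:main} are those used for parity games in~\cite{jur00,bjw02}. They lead to nested loops like those of~\cite{hr14}, which here serve only to control the dependence on $r$.

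\paragraph{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and states the facts we use about the threshold problem. Section~\ref{sec:ladder} gives the reduction, and Section~\ref{sec:complexity} derives the upper and lower bounds.

\section{Preliminaries}\label{sec:prelim}

A game graph $G=(V,V_\exists,E,w,q_0)$ is a finite directed graph with integer edge weights $w$ and an initial vertex $q_0$, in which every vertex has a successor. Eve chooses the next edge at vertices of $V_\exists$, and Adam chooses it elsewhere. We write $n=|V|$ and $m=|E|$, and let $W\geq1$ bound the absolute values of the weights. We assume $n\geq2$. A strategy is \emph{positional} if it depends only on the current vertex.

The \emph{mean} of a cycle is its weight divided by its length. We use two elementary facts about cycles. An edge of a closed walk lies on a simple cycle made of edges of that walk. A finite walk in a graph with $N$ vertices decomposes into simple cycles and fewer than $N$ remaining edges.

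\subsection{Interval games}
The payoff of a play $\pi=e_1e_2\cdots$ is
\[ \MP(\pi)=\liminf_{\ell\to\infty}\frac{w(e_1)+\cdots+w(e_\ell)}{\ell}. \]
Let $I$ be a union of $r\geq1$ real intervals, listed in increasing order. They may be open, closed, half-open, unbounded or singletons. In the \emph{interval game} $(G,I)$, Eve wins $\pi$ if $\MP(\pi)\in I$, and Adam wins it otherwise. In explicit time bounds, an arithmetic operation or a comparison with an endpoint counts as one step. In statements about complexity classes the endpoints are rational.

\subsection{Ordinary mean-payoff games}
An \emph{ordinary} game is one with $I=[0,\infty)$. We use the following two results.
\begin{enumerate}[(F1)]
\item In an ordinary game one of the players has a positional winning strategy~\cite{em79}.
\item In an ordinary game with $N$ vertices, $M$ edges and no weight below $-B$, where $B\geq1$, value iteration finds the winner from every vertex in time $O(NMB)$, using $O(N\log(MB))$ bits of working space~\cite{bcdgr11}.
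\end{enumerate}
Say that a cycle \emph{favours} Eve if its weight is positive, and favours Adam if its weight is negative. Suppose that no simple cycle has weight $0$. Then a positional strategy is winning if and only if all simple cycles reachable under it favour its player. Indeed, the opponent can repeat any such cycle forever, and the converse follows by decomposing plays into cycles. This criterion is unchanged if we exchange the players and negate the weights. So, for such games, (F2) also applies when no weight is above $B$.

\section{Ladder games}\label{sec:ladder}

Fix an interval game $(G,I)$. All payoffs lie in $[-W,W]$. Cut this range into maximal intervals that are contained in $I$ or disjoint from $I$,
\[ R_0<R_1<\cdots<R_k,\qquad k\leq2r. \]
We call these \emph{zones}. Eve \emph{owns} the zones inside $I$ and Adam owns the others, so ownership alternates. The case $k=0$ is trivial, and we assume $k\geq1$.

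The \emph{ladder game} $H$ has a copy of $G$ for each border between zones. In copy $i$, called \emph{level} $i$, the owner of $R_i$ is the \emph{upper player} and the owner of $R_{i-1}$ is the \emph{lower player}. They play the threshold game for that border. Before each move the upper player may go down a level for free, and the lower player may go up a level for a large fee.

Formally, for $v\in V$ and $1\leq i\leq k$ there are three vertices at level $i$:
\begin{itemize}
\item At $v_i^\dn$ the upper player either \emph{descends} to $v_{i-1}^\dn$ (if $i>1$) or declines and moves to $v_i^\up$.
\item At $v_i^\up$ the lower player either \emph{ascends} to $v_{i+1}^\dn$ (if $i<k$) or declines and moves to $v_i$.
\item At $v_i$ the player who controls $v$ picks an edge $e=(v,u)$ of $G$ and makes a \emph{step} to $u_i^\dn$.
\end{itemize}
The initial vertex is $(q_0)_1^\dn$, and there are $N=3kn$ vertices in all. An ascent from level $j$ or a descent to level $j$ is said to \emph{cross} $R_j$. Both are made by the player who does not own $R_j$; see Figure~\ref{fig:ladder}.

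To define the weights at level $i$, consider the fractions in $[-W,W]$ with denominator at most $n$. They include the means of all simple cycles of $G$. Let $p/q$ be the largest one below $R_i$, and let $p'/q'$ be the next one. These exist because $-W\in R_0$ and $W\in R_k$. Put
\[ w_i(e)=(q+q')\,w(e)-(p+p'),\qquad D=4nW, \]
so that $|w_i(e)|\leq D$. Let $s_i=1$ if Eve owns $R_i$, and $s_i=-1$ otherwise. A step along $e$ at level $i$ has weight $s_iw_i(e)$. An ascent from level $i$ has weight $s_iN^{k-i}D$. All other edges have weight $0$. We regard $H$ as an ordinary game.

\begin{figure}
\begin{center}
\begin{tikzpicture}[->,>=stealth,
 ve/.style={rectangle,draw,minimum size=9mm,inner sep=1pt},
 va/.style={circle,draw,minimum size=10mm,inner sep=1pt},
 el/.style={font=\footnotesize}]
\node[ve] (a) at (0,0) {$v_i^\dn$};
\node[va] (b) at (2.6,0) {$v_i^\up$};
\node[ve] (c) at (5.2,0) {$v_i$};
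\node[ve] (d) at (8.2,0) {$u_i^\dn$};
\node[va] (A) at (0,2) {$v_{i+1}^\dn$};
\node[ve] (B) at (2.6,2) {$v_{i+1}^\up$};
\node[ve] (C) at (5.2,2) {$v_{i+1}$};
\node[va] (E) at (8.2,2) {$u_{i+1}^\dn$};
\path (a) edge (b) (b) edge (c) (c) edge node[el,above]{$w_i(e)$} (d)
 (A) edge (B) (B) edge (C) (C) edge node[el,above]{$-w_{i+1}(e)$} (E)
 (A) edge (a)
 (b) edge node[el,right,xshift=2mm]{$N^{k-i}D$} (A);
\end{tikzpicture}
\end{center}
\caption{Part of $H$ for an edge $e=(v,u)$, when Eve controls $v$ and owns $R_i$. Squares belong to Eve and circles to Adam.}\label{fig:ladder}
\end{figure}

\begin{lemma}\label{lem:cycles}
Let $C$ be a simple cycle of $H$ whose lowest level is $i$.
\begin{enumerate}[(i)]
\item If $C$ changes level, it favours the owner of $R_i$.
\item Otherwise its steps form a simple cycle of $G$. If the mean of that cycle lies in $R_i$ or higher, then $C$ favours the upper player at level $i$. If not, $C$ favours the lower player.
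\end{enumerate}
In particular, no simple cycle of $H$ has weight $0$.
\end{lemma}
\begin{proof}
In case (i), $C$ contains an ascent from level $i$, and all such ascents have weight $s_iN^{k-i}D$. It has fewer than $N$ other edges, each of absolute weight at most $N^{k-i-1}D$. Case (ii) holds because $\frac pq<\frac{p+p'}{q+q'}<\frac{p'}{q'}$.
\end{proof}

The next lemma is the whole correctness proof.

\begin{lemma}\label{lem:main}
The player who wins $H$ also wins $(G,I)$.
\end{lemma}
\begin{proof}
Exchanging the players and complementing $I$ exchanges the players in $H$ and negates its weights. So we may assume that Eve wins $H$, with a positional strategy $\sigma$. Every simple cycle made of edges of a play consistent with $\sigma$ favours Eve. Hence, by Lemma~\ref{lem:cycles}(i):
\begin{itemize}
\item[$(*)$] If such a cycle changes level and its lowest level is $j$, then Eve owns $R_j$, and so Adam crosses $R_j$ in both directions on the cycle.
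\end{itemize}

For each zone $R_j$ of Eve, let $t_j$ be the least point of $R_j$ that is the mean of a simple cycle of $G$, or any point of $R_j$ if there is none. While playing in $G$, Eve builds a play $\rho$ of $H$ whose steps are the moves made in $G$. Her own choices are those of $\sigma$, and Adam's steps are his actual moves. She makes his remaining choices for him, according to the average weight $a$ of the moves made so far in $G$ (initially $a=0$):
\begin{quote}
Offered an ascent across $R_j$, Adam accepts if and only if $a\geq t_j$.\\
Offered a descent across $R_j$, Adam accepts if and only if $a<t_j$.
\end{quote}
The play $\rho$ always reaches a next step. Otherwise it would close a simple cycle without steps while $a$ stays constant. That cycle changes level, and $(*)$ contradicts the rule. So we have defined a strategy in $G$. Let $x$ be the payoff of a play consistent with it, and let $i$ be the lowest level that $\rho$ visits infinitely often.

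\medskip\noindent\emph{Case 1: Adam owns $R_i$.}
By $(*)$, no ascent from level $i$ is taken infinitely often, so $\rho$ eventually stays at level $i$. There Eve is the lower player, so all the simple cycles that $\rho$ then forms have mean below $R_i$. The payoff $x$ is at most the largest of these finitely many means, so it is below $R_i$ too. If $i=1$, this gives $x\in R_0$. If $i>1$, Adam eventually always declines to descend, so $x\geq t_{i-1}$. In both cases $x\in R_{i-1}\subseteq I$.

\medskip\noindent\emph{Case 2: Eve owns $R_i$.}
If $i<k$, then either Adam descends to level $i$ infinitely often, or $\rho$ eventually stays there and he always declines to ascend. Either way $a<t_i$ infinitely often, so $x\leq t_i$. If $i=k$, then $x\leq W\in R_k$. To get $x\in R_i\subseteq I$, it therefore suffices to show that $x\geq t_i$.

Let $S$ be the running sum of $w(e)-t_i$ over the moves made in $G$. We show that $S$ is bounded below. Consider a segment of $\rho$ that starts just after a step, stays at levels $\geq i$, and has $S<0$ throughout. Then $a<t_i\leq t_j$ for all zones $R_j$ of Eve with $j\geq i$. So Adam never ascends, and he descends at once from any level where he is the upper player. By $(*)$, each simple cycle in the segment therefore stays at one level $j\geq i$ where Eve is the upper player. By Lemma~\ref{lem:cycles}(ii), its mean in $G$ is at least $t_j\geq t_i$. Decomposing the segment into cycles, and using $|w(e)-t_i|\leq2W$, we see that $S$ drops by at most $2WN$ over the segment.

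Let $S_0$ be the value of $S$ after some step beyond which $\rho$ stays at levels $\geq i$. Every later excursion of $S$ below $0$ starts at a value of at least $-2W$. So from then on $S\geq\min(S_0,-2W)-2WN$, and hence $x\geq t_i$.
\end{proof}

\section{Interval mean-payoff games}\label{sec:complexity}

\subsection{Upper bounds}

One of the players wins $H$, so Lemma~\ref{lem:main} says that Eve wins $(G,I)$ exactly when she wins $H$. The graph $H$ has $3kn$ vertices and $O(km)$ edges, and its weights have $O(k\log(kn)+\log W)$ bits. The fractions defining each $w_i$ are found by a binary search for each denominator, in $O(n\log(nW))$ steps. Thus $H$ can be built in polynomial time. Conversely, the threshold problem is the special case $I=[\nu,\infty)$, and it lies in $\NPcoNP$~\cite{zp96}. We have proved the following.

\begin{theorem}\label{thm:equiv}
Deciding the winner of an interval mean-payoff game, with all numbers in binary, is equivalent to the threshold problem under polynomial-time many-one reductions. In particular it is in $\NPcoNP$.
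\end{theorem}

The bounds of~\cite[Theorem~2]{hr14} come from solving $H$.

\begin{theorem}\label{thm:main}
If $I$ is a union of $r$ real intervals, the winner of $(G,I)$ can be found in time $O(|V|^{2r}\cdot|E|\cdot W)$ and space $O(r\cdot|V|\cdot\log(|E|\cdot W))$.
\end{theorem}
\begin{proof}
The ascents from level $1$ all have the same sign, so we may apply (F2) to $H$ with $B=N^{\max(k-2,0)}D$. For bounded $k$ this takes time $O(n^{\max(k,2)}mW)$ and space $O(n\log(mW))$. As $k\leq2r$, this proves the theorem for each fixed $r$.

To make the constants independent of $r$, let $k\geq3$. We solve $H$ at most two levels at a time. Add the following rule for each $i\leq k-2$: as long as the play stays at levels $\geq i$, at most $n$ ascents from level $i$ are allowed. The positional strategy of the winner of $H$ already obeys this rule. Otherwise the winner would use one of the $n$ ascent edges twice without the play going below level $i$. That edge would lie on a reachable simple cycle with lowest level $i$, which favours the opponent by Lemma~\ref{lem:cycles}(i). So the rule does not change the winner.

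We now use backward induction on the number of ascents left. For $X\subseteq V$, let $A_i(X)$ be the set of $v$ such that Eve wins from $v_i^\dn$ on the levels $\geq i$, under the new rule, when a descent from $u_i^\dn$ ends the game and is won by Eve exactly if $u\in X$. Define $T_i(X,Z)$ in the same way for level $i$ alone, where an ascent from $u_i^\up$ also ends the game and is won by Eve exactly if $u\in Z$. Write $T_i(X)$ if ascents are forbidden. Payoffs ignore finite prefixes, so an edge may be treated as ending the game once the winner after it is known. Hence, for $i\leq k-2$, Eve's winning set $Y_c$ with $c$ ascents from level $i$ left satisfies
\[ Y_0=T_i(X),\qquad Y_{c+1}=T_i\bigl(X,A_{i+1}(Y_c)\bigr),\qquad A_i(X)=Y_n. \]
Eve wins $H$ if and only if $q_0\in A_1(\emptyset)$.

Each evaluation of $T_i$ or $A_{k-1}$ is an ordinary game on one or two levels, with two sinks carrying loops of weights $1$ and $-1$. As in the first paragraph, (F2) with $B=D$ solves it in time $O(n^2mW)$ and space $O(n\log(mW))$. The number $c_i$ of these games needed for $A_i$ satisfies $c_{k-1}=1$ and $c_i=nc_{i+1}+n+1$. Thus $c_i+3\leq n(c_{i+1}+3)$, which gives $c_1\leq4n^{k-2}$ and total time $O(n^kmW)$. We solve one game at a time, reading its edges from $G$. In addition, each level stores a constant number of subsets of $V$, a counter, and the two integers defining $w_i$. The total space is $O(kn\log(mW))$.
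\end{proof}

\subsection{Lower bound}

In a parity game each vertex $v$ has a priority $\Omega(v)$, which we may take in $\{0,\ldots,n\}$. Eve wins a play if the least priority that occurs infinitely often is even. These games are determined~\cite{zie98}. The reduction below is that of~\cite[Theorem~3]{hr14} with a smaller gadget.

\begin{theorem}\label{thm:lower}
Parity games reduce in polynomial time to interval mean-payoff games with all numbers in unary.
\end{theorem}
\begin{proof}
For each vertex $v$ add a vertex $v'$, controlled by Eve if $\Omega(v)$ is even and by Adam otherwise. Give $v'$ a loop of weight $\Omega(v)-1$ and an edge to $v$ of weight $\Omega(v)$. Replace each original edge $(v,u)$ by an edge $(v,u')$ of weight $\Omega(v)$. Let $I$ be the set of even integers in $[0,n]$.

The winner of the parity game follows a winning strategy at the original vertices. At each $v'$ that the winner controls, the winner loops as long as the total weight exceeds $\Omega(v)$ times the number of moves. Each loop reduces this integer excess by $1$, so the looping ends. If the opponent loops forever at some $v'$, the payoff $\Omega(v)-1$ has the winner's parity. Otherwise the least priority $p$ that occurs infinitely often has the winner's parity, and the excess relative to $p$ is at most $0$ infinitely often. Eventually the only moves of weight below $p$ are the winner's loops at priority $p$, and these leave the excess non-negative. So the excess is bounded below, and the payoff is exactly $p$. Thus the same player wins both games.
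\end{proof}

\end{document}
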